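\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cn}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{\bf From Ihara's lemma to local Langlands in families:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sorensen showed that Ihara's lemma and multiplicity one for a definite unitary group identify a localized space of algebraic modular forms with the Emerton--Helm module of its Galois representation. We give a short proof which uses modularity lifting only at minimal level. One determinant, $\det(\Ad(\mathrm{Frob})-q)$, governs both the relations satisfied by the monodromy operator and the passage between spherical vectors and Whittaker vectors. Wiebe's description of the socle of a complete intersection then reduces the theorem to a dimension count.\footnote{{\it AMS Mathematics Classification}: 11F33.}
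\end{abstract}

\section{Introduction}

Since the work of Wiles \cite{Wi}, Ihara's lemma has served to carry information from minimal level to higher levels. Clozel, Harris and Taylor \cite{CHT} proposed an analogue for unitary groups, and Sorensen \cite{So} found that it determines the integral structure of the whole tower of modular forms at a set of banal places. This note gives a simpler proof of his theorem.

\medskip

Let $G_{/F^+}$ be a definite unitary group in $n$ variables, attached to a CM extension $F/F^+$. Let $K/\Q_\ell$ be a large enough coefficient field, with integers $\OO$ and residue field $k=\OO/\lambda$. We write $S(U,M)$ for the modular forms of level $U$ with values in the $\OO$-module $M$ given by a weight $a$ and types $\{\rho_v\}_{v\in S(B)}$. Fix a maximal compact level $U$, a non-Eisenstein maximal ideal $\m$ occurring at level $U$, and a finite set $\Sigma$ of banal split places. We work under the standing hypotheses of \cite{So}, which are listed in 3.1. Put
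$$
G_\Sigma=G(F^+_\Sigma)=\prod_{v\in\Sigma}\GL_n(F_{\tilde v}),\qquad H=S(U^\Sigma,M)_\m=\varinjlim_{U'_\Sigma}S(U'_\Sigma U^\Sigma,M)_\m .
$$
In \cite{So} this module is called $S_{a,\{\rho_v\},\varnothing}(U^\Sigma,\OO)_\m$. A local Hecke algebra $\T=\T_\Sigma$ acts on it, and there is a Galois representation $r_\m:\Gamma_F\to\GL_n(\T)$. By Ihara's lemma we mean Conjecture B of \cite{CHT} (Conjectures 1 and 3 of \cite{So}):

\begin{cn}
For any weight and types $M'$, any sufficiently small level $U'$, any non-Eisenstein $\m'$ and any banal split place $v\notin S_\ell\cup S(B)$, the irreducible $G(F_v^+)$-submodules of $S(U'^v,M'\otimes\bar k)_{\m'}$ are generic.
\end{cn}

Emerton and Helm consider admissible smooth $\T[G_\Sigma]$-modules $V$ with the following properties.
\begin{itemize}
\item[(1)] $V$ is $\T$-torsion free.
\item[(2)] $V\otimes_\T\kappa(\p)\simeq\otimes_{v\in\Sigma}\tilde\pi(r_{\m,\tilde v}\otimes_\T\kappa(\p))$ for all minimal primes $\p\subset\T$. Here $\tilde\pi$ is the dual of the generic local Langlands correspondence.
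\item[(3)] The cosocle of $V/\m V$ is absolutely irreducible and generic, and no other constituent is generic. (That is, $(V/\m V)^\vee$ is essentially AIG.)
\end{itemize}
If such a $V$ exists, it is unique up to isomorphism and its endomorphism ring is $\T$ \cite[Theorem 6.2.1]{EH}. It is denoted $\tilde\pi(\{r_{\m,\tilde v}\}_{v\in\Sigma})$. In that case each $\tilde\pi(r_{\m,\tilde v})$ exists too, and $V$ is the maximal torsion free quotient of their tensor product \cite[Proposition 6.2.4]{EH}.

\begin{thm}
Assume Conjecture 1, and that the automorphic representations of $G$ occur with multiplicity one. Let $d=\prod_{v\in S(B)}\dim\End_{U_v}(\rho_v\otimes\bar K)$. Then $\tilde\pi(\{r_{\m,\tilde v}\}_{v\in\Sigma})$ exists, and there are isomorphisms of $\T[G_\Sigma]$-modules
$$
\tilde\pi(\{r_{\m,\tilde v}\}_{v\in\Sigma})\simeq(\otimes_{v\in\Sigma}\tilde\pi(r_{\m,\tilde v}))^{tf},\qquad
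\tilde\pi(\{r_{\m,\tilde v}\}_{v\in\Sigma})^{\oplus d}\simeq H,
$$
unique up to $\T^\times$ and $\GL_d(\T)$ respectively.
\end{thm}

Theorem 1 of \cite{So} is the case $d=1$. That paper takes each $\rho_v|_{U_v}$ to be irreducible (see its section 4.3). This is not automatic, since $U_v$ and the center generate a subgroup of index $n$, and Lemma 2 below shows that the exponent $d$ is forced already in characteristic zero. Both assumptions hold for $n=2$, by \cite[Lemma 5.3.1]{CHT} and \cite{Ro}.

\medskip

Here is the argument when $d=1$. Let $X\subset H$ be the spherical vectors, and let $W\subset H$ be the eigenspace of a non-degenerate character of the pro-$p$ Iwahori subgroups. The task is to show $W\simeq\T$. Let $\delta\in\T$ lift a generator of the socle of the minimal Hecke algebra mod $\lambda$. By freeness at minimal level, $\delta$ is nonzero on $X/\lambda X$. Ihara's lemma lets us pass from $W$ to $X$ and back without losing this non-vanishing. But every such round trip is divisible by
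$$
\Delta=\prod_{v\in\Sigma}\det\big(\Ad\, r_\m(\mathrm{Frob}_{\tilde v})-q_v\big).
$$
So $\delta\Delta$ is nonzero on $W/\lambda W$. On the Galois side, $\delta\Delta$ is the determinant of a matrix of relations among generators of the maximal ideal of $\T/\lambda\T$. By a theorem of Wiebe it must then span the socle. A vector which is not killed by the socle generates a free module, and comparing dimensions gives $W\simeq\T$.

\medskip

The proof in \cite{So} rests on the non-minimal $R=\T$ theorem \cite[Theorem 5.4.1]{CHT}, Diamond's numerical criterion \cite{Di}, Mann's thesis on mirahoric Hecke operators, the strong Brauer--Nesbitt principle, and the mod $\ell$ local Langlands correspondence. We use none of these, and we compute no congruence module or tangent space. We do quote the minimal case \cite[Theorem 3.5.1]{CHT}. Some such input is unavoidable, because Theorem 1 for $\Sigma=\varnothing$ is freeness at minimal level.

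\medskip

Several ideas are borrowed. Matching a local factor on the Hecke side with one on the Galois side is the strategy of \cite{Wi}, \cite{Di} and \cite[\S5]{CHT}. Fitting ideals and determinantal socle generators underlie the proof of the numerical criterion in \cite{dSRS}. Detecting genericity on the finite group $\GL_n(\F_q)$ is a known device \cite{BM}, \cite{MS}. Recognizing the Emerton--Helm module by its Whittaker space is the point of view of \cite{EH} and \cite{He}.

Among later works, Helm and Moss \cite{HM} prove that $\tilde\pi$ always exists; this is a local result, which does not identify $\tilde\pi$ with $H$. For progress on Conjecture 1 itself see \cite{Bo}, \cite{Mo}, \cite{Ya}. A recent version of Boyer's preprint \cite{Bo}, which works with Shimura varieties under hypotheses of its own, states that an antispherical multiplicity module is free. This is the closest result to our Proposition 3 that we are aware of. We know only its statement, and we claim no priority for that proposition.

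\section{Local preliminaries}

Let $L/\Q_p$ be a finite extension, $p\neq\ell$, with uniformizer $\varpi$ and residue field $\F_q$. We assume $\OO$ contains $q^{1/2}$ and the $p$-th roots of unity. Let $K_0=\GL_n(\OO_L)$, let $K_1$ be the kernel of $K_0\to\GL_n(\F_q)$, and let $N$ be the upper unipotent subgroup of $\GL_n$. All representations are smooth.

\subsection{An idempotent which detects generic representations}

Fix an additive character $\psi$ of $L$ which is trivial on $\varpi\OO_L$ but not on $\OO_L$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in N(L)$. It induces a character $\theta$ of the pro-$p$ group $N(\OO_L)K_1$, trivial on $K_1$. Let $e$ be the projector onto the $\theta$-eigenspace. It is defined over $\OO$, and $V\mapsto eV$ is exact.

A representation has {\it depth zero} if it is generated by its $K_1$-invariants. Over a coefficient ring in which $p$ is invertible, this property passes to subquotients (\cite[II.5]{Vi}, \cite[Appendix A]{Da}).

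\begin{lem}
If $V$ is an irreducible generic representation of $\GL_n(L)$ of depth zero, over $\bar k$ or $\bar K$, then $eV\neq0$.
\end{lem}

\noindent{\it Proof}. Let $\Lambda\ne0$ be a $\psi$-Whittaker functional. The space $V^{K_1}$ is $K_0$-stable and generates $V$. So by the Iwasawa decomposition, $\Lambda(ty)\neq0$ for some $y\in V^{K_1}$ and some $t=\mathrm{diag}(t_1,\ldots,t_n)$. Then $\psi$ is trivial on $t(N(L)\cap K_1)t^{-1}$, which forces $t_i/t_{i+1}\in\OO_L$ for all $i$. Hence $ty$ is fixed by the group $K_1^-$ of lower triangular matrices in $K_1$. Since $N(\OO_L)K_1=N(\OO_L)K_1^-$, we get
$$
\Lambda(ety)=\int_{N(\OO_L)}\psi(u)^{-1}\Lambda(uty)\,du=\Lambda(ty)\neq0.\qquad\square
$$

\subsection{Passing through the spherical vector}

For a tuple $x=(x_1,\ldots,x_n)$ of units in an $\OO$-algebra, let $I(x)$ be the normalized unramified principal series. It consists of the smooth functions on $\GL_n(L)$ with
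$$
f(bg)=\prod_i(q^{i-(n+1)/2}x_i)^{\mathrm{val}(b_{ii})}f(g)
$$
for upper triangular $b$. The space $I(x)^{K_1}$ is the space of functions on the flag variety over $\F_q$, and $I(x)^{K_0}$ is spanned by the constant function $f_0$. We may take for $x$ the variables $z$ of $R=\OO[z_1^{\pm1},\ldots,z_n^{\pm1}]$, and every $I(x)$ is a specialization of $I(z)$.

Now assume $\ell\nmid\#\GL_n(\F_q)$, the banal case. Then the projector $e_0$ onto $K_0$-invariants is defined over $\OO$. Put $D=\prod_{i,j}(z_i/z_j-q)\in R$.

\begin{prop}
For $x\in(\bar K^\times)^n$ the space $eI(x)$ is a line. Given $g,g'\in\GL_n(L)$, there is a symmetric $Q\in R$ such that $eg'e_0ge$ acts on this line by $D(x)Q(x)$, for every $x$.
\end{prop}

\noindent{\it Proof}. The group $N(\F_q)$ acts simply transitively on the open Bruhat cell of the flag variety. Each permutation $w$ other than the longest one $w_0$ gives a flag fixed by a simple root subgroup, on which $\theta$ is non-trivial. So $eI(x)$ has a basis consisting of one function $f_\theta$, with $f_\theta(w_0)=1$ and $f_\theta(w)=0$ for $w\neq w_0$. The same holds for $eI(z)$. Our operator therefore acts by $P(x)$ for some $P\in R$. This scalar is its trace on $I(x)$. The semisimplification of $I(x)$ does not depend on the order of the $x_i$, so $P$ is symmetric.

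Suppose $x_1=qx_2$. The inducing character then extends to an unramified character of the parabolic subgroup of type $(2,1,\ldots,1)$. Inducing it gives a subrepresentation $V\subset I(x)$ which contains $f_0$. Every $f\in V$ satisfies $f((12)w_0)=f(w_0)$, so $f_\theta\notin V$, and thus $eV=0$. As $g'e_0I(x)\subset V$, we find $P(x)=0$.

Hence $z_1-qz_2$ divides $P$. By symmetry so does each $z_i-qz_j$ with $i\neq j$. These are pairwise non-associate primes of $R$, and $1-q$ is a unit. So $D$ divides $P$, and $Q=P/D$ is symmetric. $\square$

\section{The global setup}

\subsection{Notation and hypotheses}

The following data are those of \cite[\S3 and \S4.2]{So}, which follows \cite{CHT}. We have $\ell>n>1$ and $F=EF^+$, where $E$ is imaginary quadratic and $F^+$ is totally real. The extension $F/F^+$ is unramified at all finite places, and $\ell$ is split in $E$ and unramified in $F^+$. Let $S_\ell$ be the set of places of $F^+$ above $\ell$. The group $G$ is attached to a central division $F$-algebra $B$ of degree $n$. This algebra remains a division algebra above a set $S(B)\neq\varnothing$ of split places prime to $\ell$, and it is split elsewhere. The group $G$ is compact at infinity and quasi-split at the finite places outside $S(B)$. For a split place $v$ we choose $\tilde v|v$, and write $q_v$ for the size of its residue field.

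The level $U$ is hyperspecial outside $S(B)$, and $U_v=\OO_{B,\tilde v}^\times$ for $v\in S(B)$. The coefficients are $M=M_a\otimes\bigotimes_{v\in S(B)}M_{\rho_v}$, where $M_a$ is a lattice in the algebraic representation of weight $a$, and $\rho_v$ is an absolutely irreducible smooth representation of $G(F_v^+)$. The set $\Sigma$ consists of banal split places outside $S_\ell\cup S(B)$.

Hecke algebras are generated by the usual operators $T_w^{(j)}$ and $(T_w^{(n)})^{-1}$ at the split places outside a finite set $T\supset\Sigma\cup S_\ell\cup S(B)$. By Chebotarev's theorem, enlarging $T$ does not change the localized algebras and modules. The ideal $\m$ has residue field $k$, and its Galois representation $\bar r$ is absolutely irreducible. We impose the modularity lifting hypotheses of \cite[\S4.2]{So}:
\begin{itemize}
\item $0\leq a_{\tau,i}<\ell-n$ for the embeddings $\tau$ which induce the chosen places above $\ell$.
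\item For $v\in S(B)$, let $\tilde r_{\tilde v}$, of dimension $n/m_v$, be the parameter of the supercuspidal representation underlying the Jacquet--Langlands transfer of $\rho_v$. Its reduction is absolutely irreducible, and differs from its $i$-th cyclotomic twist for $1\le i\le m_v$.
\item $\bar r(\Gamma_{F^+(\zeta_\ell)})$ is big \cite[Definition 2.5.1]{CHT}.
\item There is a split place $u\notin T$, over a prime $p$ with $[F(\zeta_p):F]>n$, such that $(\mathrm{ad}\,\bar r)(1)^{\Gamma_{F_{\tilde u}}}=0$.
\end{itemize}
The place $u$ is an element of the auxiliary set $S_a$ of \cite{So}. As there, it is needed in order to quote \cite{CHT}, and it is not part of the level of $H$.

Let $U(\Sigma)\subset U$ be the subgroup whose components at $v\in\Sigma$ have last row $(0,\ldots,0,1)$ modulo $\tilde v^n$. By definition $\T$ is the Hecke algebra of $S(U(\Sigma),M)_\m$. It is reduced, and finite free over $\OO$. It carries the deformation $r_\m$ of \cite[Proposition 3.4.4]{CHT}, and is generated by the coefficients of the characteristic polynomials of Frobenius elements. We write $\m$ for its maximal ideal as well.

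From now on $e$ and $e_0$ denote the products over $v\in\Sigma$ of the idempotents of section 2, and
$$
W=eH,\qquad X=e_0H=S(U,M)_\m\neq0 .
$$
Both are finite free over $\OO$.

\subsection{The space $H$ in characteristic zero}

We use the standard facts about an automorphic representation $\pi$ which contributes to $H\otimes\bar K$; see \cite[\S3.3]{CHT} and \cite{TY}. It has a Galois representation $r_\pi$ lifting $\bar r$. It also has a base change to $\GL_n(\A_F)$, which is cuspidal because $r_\pi$ is irreducible. For $v\in\Sigma$ the component $\pi_v$ is generic, and corresponds to $r_{\pi,\tilde v}$ under local Langlands. In the normalization of \cite{So} this reads $\pi_v\simeq\tilde\pi(r_{\pi,\tilde v})$.

\begin{lem}
The Hecke action on $H$ factors through $\T$, and
$$
H\otimes_\OO\bar K\simeq\bigoplus_{\phi:\T\to\bar K}\pi_\phi^{\oplus d},\qquad \pi_\phi=\otimes_{v\in\Sigma}\tilde\pi(\phi\circ r_{\m,\tilde v}).
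$$
Inertia at each $\tilde v$, $v\in\Sigma$, acts unipotently in $r_\m$. The factors of $\pi_\phi$ are irreducible generic subquotients of unramified principal series. Moreover $\dim e\pi_\phi=1$ and $\dim e_0\pi_\phi\leq1$.
\end{lem}

\noindent{\it Proof}. Let $\pi$ contribute to $H\otimes\bar K$, and let $v\in\Sigma$. Since $\bar r$ is unramified at $\tilde v$, inertia acts in $r_\pi$ through its tame pro-$\ell$ quotient. The eigenvalues of a generator are congruent to $1$, and they are permuted by $\zeta\mapsto\zeta^{q_v}$. So each satisfies $\zeta^{q_v^i-1}=1$ for some $1\le i\leq n$, and banality gives $\zeta=1$. Thus $\pi_v$ is a generic subquotient of an unramified principal series, and its conductor is less than $n$. By \cite{JPSS}, $\pi$ already contributes at level $U(\Sigma)$. So $\T$ acts on $H$. The two dimensions follow from Lemma 1 and Proposition 1.

The eigensystem $\phi$ of $\pi$ determines $\pi$, by the usual argument (also used in \cite{So}). It determines $r_\pi$, and hence the base change, by strong multiplicity one. The base change determines $\pi_v$ at all split places. It does so at the inert places too, because $\pi_v$ is $U_v$-spherical there and unramified base change is injective \cite[Corollary 4.2]{Mi}.

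Since $\pi$ has automorphic multiplicity one, the multiplicity of $\pi_\phi$ is $\prod_{v\in S(B)}\dim\Hom_{U_v}(\rho_v^\vee,\pi_v)$. The group $G(F_v^+)/U_v\simeq\Z$ has an eigenvector in this Hom space. So $\pi_v$ is an unramified twist of $\rho_v^\vee$, and the product equals $d$. $\square$

\subsection{The determinant $\Delta$}

For $v\in\Sigma$, let $\Phi_v$ and $\sigma_v$ be the images under $r_{\m,\tilde v}$ of an arithmetic Frobenius and of a generator of tame inertia. By Lemma 2 we have $(\sigma_v-1)^n=0$. As $\ell>n$, we may write $\sigma_v=\exp Y_v$ with $Y_v\in M_n(\m)$ nilpotent. Then
$$
\Phi_vY_v\Phi_v^{-1}=q_vY_v .
$$
Let $\nu$ be the column vector which lists the entries of all the $Y_v$, and let $J\subset\T$ be the ideal they generate. The displayed relations say $\Theta\nu=0$, where $\Theta$ is the square matrix of $\bigoplus_v(\Ad\,\Phi_v-q_v)$. We put $\Delta=\det\Theta$.

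\begin{lem}
For $g,g'\in G_\Sigma$, the operator $eg'e_0g$ acts on $W$ as an element of $\Delta\T$.
\end{lem}

\noindent{\it Proof}. If the $v$-factor of $\pi_\phi$ is a subquotient of $I(x_v)$, then $x_v$ lists the eigenvalues of $\phi(q_v^{(1-n)/2}\Phi_v^{-1})$. So $\phi(\Delta)=\prod_vD_v(x_v)$, where $D_v$ is the polynomial $D$ at $v$. Let $Q_v$ be given by Proposition 1 for $g_v,g'_v$. It is a polynomial over $\OO$ in the elementary symmetric functions and $(z_1\cdots z_n)^{-1}$. The characteristic polynomials of the $\Phi_v$ have coefficients in $\T$, so there is a $t\in\T$ with $\phi(t)=\prod_vQ_v(x_v)$ for all $\phi$. Our operator agrees with $\Delta t$ on every $e\pi_\phi$, and hence on $W$. $\square$

\section{Modularity lifting in the minimal case}

Let $U'\subset U$ be obtained by shrinking $U_u=K_0$ to $K_1$. Let $R^{min}$ be the universal ring for the conjugate self-dual deformations of $\bar r$ considered in \cite[\S3.5]{CHT}. These are Fontaine--Laffaille at $S_\ell$, of the discrete series type given by $\tilde r_{\tilde v}$ at $S(B)$, arbitrary at $u$, and unramified elsewhere. We quote the outcome of the Taylor--Wiles method.

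\begin{thm}[{\cite[Theorem 3.5.1]{CHT}}]
The ring $R^{min}$ is a complete intersection. It maps isomorphically onto the Hecke algebra of $X'=S(U',M)_\m$, and $X'$ is free over it.
\end{thm}

\begin{prop}
We have $\T/J\simeq R^{min}$, and $X$ is free of rank $d$ over this ring.
\end{prop}

\noindent{\it Proof}. We first check that $X$ is isomorphic to a direct summand of $X'$. If $u$ is banal this is clear by averaging, as in \cite{So}. In general, let $e_1$ be the projector onto $K_1$-invariants at $u$, and let $\Tr=\sum_{\gamma\in K_0/K_1}\gamma$. It suffices to find $g\in\GL_n(F_{\tilde u})$ for which the Hecke-linear composite
$$
h:X\xrightarrow{\ e_1g\ }X'\xrightarrow{\ \Tr\ }X
$$
is invertible. Let $\bar x\in(\bar k^\times)^n$ be the Satake parameter of $\bar r$ at $\tilde u$. The hypothesis on $u$ says that $\bar x_i\neq q_u\bar x_j$ for all $i,j$. A principal series with this property is irreducible \cite[\S7]{MS}. Also $q_u\not\equiv1$ mod $\ell$, so the finite Borel subgroup has order prime to $\ell$, and $\Tr\circ e_1$ does not kill the characteristic function of a flag. As $f_0$ generates $I(\bar x)$, we can choose $g$ with $hf_0\neq0$. The eigenvalues of $h$ on $X\otimes\bar K$ are its eigenvalues on $f_0\in I(x)$ for various lifts $x$ of $\bar x$. They are therefore units, and $h$ is invertible.

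So $X$ is a nonzero free $R^{min}$-module. Now $r_\m$ satisfies the conditions defining $R^{min}$ away from $\Sigma$ \cite[Proposition 3.4.4]{CHT}, and modulo $J$ it is unramified at $\Sigma$. This gives a surjection $R^{min}\to\T/J$. The ideal $J$ kills $X$, because $r_\pi$ is unramified at $\Sigma$ when $\pi$ contributes to $X$. Comparing characteristic polynomials of Frobenius, we see that $R^{min}$ acts on $X$ through this surjection. The action is faithful, so the surjection is an isomorphism. The rank is $d$ by Lemma 2. $\square$

\medskip

For $\Sigma=\varnothing$ this proves Theorem 1. We now assume $\Sigma\neq\varnothing$.

\section{Proof of the main result}

\subsection{Duality and Ihara's lemma}

By Lemma 2, the $\OO[G_\Sigma]$-module $H\otimes\bar K$ has depth zero at each $v\in\Sigma$. So does $H$, and so does every subquotient of $H\otimes\bar k$. The invariants of $H\otimes\bar k$ under $\prod_{v\in\Sigma}K_1$ are finite-dimensional, so it has finite length. Its irreducible constituents are tensor products $\tau=\otimes_v\tau_v$, and Lemma 1 shows that
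\begin{equation}\label{detect}
\text{$\tau$ generic}\ \Longrightarrow\ e\tau\neq0 .
\end{equation}

\begin{lem}
Every irreducible submodule and every irreducible quotient of $H\otimes\bar k$ is generic. Consequently:
\begin{itemize}
\item[(a)] If $y\in H$ and $egy\in\lambda H$ for all $g\in G_\Sigma$, then $y\in\lambda H$.
\item[(b)] $W$ generates $H$ over $\OO[G_\Sigma]$.
\end{itemize}
\end{lem}

\noindent{\it Proof}. Let $\otimes_v\tau_v$ be an irreducible submodule. Fixing nonzero vectors in the other factors embeds $\tau_v$ in a space of forms of finite level away from $v$. So $\tau_v$ is generic by Conjecture 1.

For quotients we dualize. For small $U'_\Sigma$, the group $G(F^+)$ acts freely on $G(\A_{F^+}^\infty)/U'_\Sigma U^\Sigma$. Summing over the orbits and multiplying by the volume of $U'_\Sigma$ gives a perfect pairing between forms with values in $M$ and in $M^\vee$. These pairings are compatible, and $G_\Sigma$-invariant in the limit. The adjoint of $T_w^{(j)}$ is $T_w^{(n-j)}(T_w^{(n)})^{-1}$. So the smooth dual of $H\otimes\bar k$ is $S(U^\Sigma,M^\vee\otimes\bar k)_{\m^*}$, where $\m^*$ belongs to $\bar r^\vee(1-n)$ and is non-Eisenstein. Conjecture 1 applies to this space too. (The choice of lattice is immaterial: shrinking the level at $S_\ell\cup S(B)$ makes the coefficients trivial mod $\lambda$.) Finally, the contragredient of an irreducible generic representation is generic \cite[III.1]{Vi}.

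By (\ref{detect}), $e$ therefore kills no nonzero submodule or quotient of $H/\lambda H$. This gives (a), and also $H=\OO[G_\Sigma]W+\lambda H$. Nakayama's lemma at each finite level gives (b). $\square$

\subsection{$W$ is free over $\T$}

Let $A$ be an Artinian local ring, and let $b$ be a column vector whose entries generate its maximal ideal $\m_A$. The Fitting ideal $\Fitt(\m_A)$ is generated by the determinants of the square matrices $C$ with $Cb=0$. It does not depend on $b$.

\begin{thm}[{Wiebe \cite{Wb}; see \cite[Theorem 2.3.16]{BH}}]
The ring $A$ is a complete intersection if and only if $\Fitt(\m_A)\neq0$. In that case $\Fitt(\m_A)$ is the socle of $A$, which is one-dimensional.
\end{thm}

We need one more observation. Since $e\pi_\phi$ is a line, every vector of $e(\pi_\phi\otimes\bar K^d)$ is a pure tensor. So for $w\in W$,
\begin{equation}\label{onecopy}
\text{the $\phi$-part of $\T[G_\Sigma]w\otimes_\OO\bar K$ is either $0$ or a single copy of $\pi_\phi$.}
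\end{equation}

\begin{prop}
$W$ is free of rank $d$ over $\T$.
\end{prop}

\noindent{\it Proof}. Put $A=\T/\lambda\T$, $A_0=A/JA$ and $\bar W=W/\lambda W$. Lemma 2 gives $\dim_k\bar W=d\cdot\dim_kA$.

\medskip

{\it Step 1: an element $s$ of $\Fitt(\m_A)$.} By Theorem 2 and Proposition 2, $A_0$ is a complete intersection. By Theorem 3 there is a column $b$ of generators of $\m_{A_0}$, and a square matrix $C$, with $Cb=0$ and $\det C\neq0$. Lift $b$ and $C$ to $\T$, and put $\delta=\det C$. The entries of $b$ and $\nu$ together generate $\m_A$, and over $A$ we have a relation
$$
\begin{pmatrix}C&*\\0&\Theta\end{pmatrix}\begin{pmatrix}b\\ \nu\end{pmatrix}=0 .
$$
So the image of $s=\delta\Delta$ lies in $\Fitt(\m_A)$.

\medskip

{\it Step 2: if $w\in W$ and $sw\in\lambda W$, then $e_0gw\in\m X$ for all $g\in G_\Sigma$.} Put $y=\delta e_0gw$. For every $g'\in G_\Sigma$, Lemma 3 gives
$$
eg'y=\delta\cdot eg'e_0gw\in\T sw\subset\lambda H .
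$$
By Lemma 4(a), $y\in\lambda H\cap X=\lambda X$. Thus $\delta$ kills the image of $e_0gw$ in the free $A_0$-module $X/\lambda X$. Since $\delta\neq0$ in $A_0$, no coordinate of this image is a unit.

\medskip

{\it Step 3: $c=\dim_ks\bar W$ is at least $d$.} Choose $w_1,\ldots,w_c\in W$ such that the $sw_i$ give a basis of $s\bar W$, and put $H_i=\T[G_\Sigma]w_i$. The module $W$ is spanned by the $w_i$ and the vectors $w$ of Step 2. By Lemma 4(b),
$$
X=e_0H_1+\cdots+e_0H_c+\m X .
$$
By (\ref{onecopy}), the $\phi$-parts of $e_0H_i\otimes\bar K$ have dimension at most one. So $e_0H_i$ cannot contain two members of a $\T/J$-basis of $X$. In other words, its image in $X/\m X\simeq k^d$ has dimension at most one. Hence $c\geq d$.

\medskip

{\it Step 4: counting dimensions.} In particular $s\neq0$ in $A$. By Step 1 and Theorem 3, $s$ spans the socle of $A$. The map $A^c\to\bar W$ defined by the $w_i$ is then injective on the socle, by the choice of the $w_i$, and so it is injective. Since $\dim_k\bar W=d\cdot\dim_kA$, we get $c=d$, and the map is bijective. By Nakayama's lemma $\T^d\to W$ is onto. Both sides are free of the same rank over $\OO$, so it is an isomorphism. $\square$

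\subsection{$H$ and local Langlands in families}

\noindent{\it Proof of Theorem 1}. Let $w_1,\ldots,w_d$ be a $\T$-basis of $W$, and put $H_i=\T[G_\Sigma]w_i$. By Lemma 4(b), $H=\sum_iH_i$. Comparing (\ref{onecopy}) with Lemma 2, we see that the sum is direct and that
$$
H_i\otimes_\OO\bar K\simeq\bigoplus_\phi\pi_\phi
$$
for each $i$. Directness also gives $eH_i=\T w_i\simeq\T$. We check conditions (1)--(3) of the introduction for the admissible module $H_i$.

The module $H_i$ embeds in $H_i[1/\ell]$, and the non-zerodivisors of $\T$ are units in the product of fields $\T[1/\ell]$. This gives (1). Condition (2) is the last displayed formula, since $K$ is large enough.

For (3), let $V=(H_i/\m H_i)\otimes_k\bar k$. It is a quotient of $H\otimes\bar k$, and $eV$ is one-dimensional. By (\ref{detect}), $V$ has at most one generic constituent, counted with multiplicity. By Lemma 4, all its irreducible quotients are generic. So the cosocle of $V$ is irreducible and generic, and no other constituent is generic. As $k$ is perfect, this is (3).

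Thus $\tilde\pi(\{r_{\m,\tilde v}\}_{v\in\Sigma})$ exists, and every $H_i$ is isomorphic to it. The tensor product formula and the uniqueness assertions follow from the two results of \cite{EH} recalled in the introduction. $\square$

\begin{thebibliography}{99}

\bibitem{BM} D. Barbasch and A. Moy, {\it Whittaker models with an Iwahori fixed vector}, Contemp. Math. 177 (1994), 101--105.

\bibitem{Bo} P. Boyer, {\it Ihara's lemma and integral modularity lifting in higher rank}, arXiv:2304.11351. Earlier title: {\it Ihara's lemma for $\GL_d$: the limit case}.

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay rings}, Cambridge Stud. Adv. Math. 39, revised edition, 1998.

\bibitem{CHT} L. Clozel, M. Harris and R. Taylor, {\it Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008), 1--181.

\bibitem{Da} J.-F. Dat, {\it Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu 8 (2009), 261--333.

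\bibitem{dSRS} B. de Smit, K. Rubin and R. Schoof, {\it Criteria for complete intersections}, in: Modular forms and Fermat's last theorem, Springer, 1997, 343--356.

\bibitem{Di} F. Diamond, {\it The Taylor--Wiles construction and multiplicity one}, Invent. Math. 128 (1997), 379--391.

\bibitem{EH} M. Emerton and D. Helm, {\it The local Langlands correspondence for $\GL_n$ in families}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 655--722. Numbering as in arXiv:1104.0321.

\bibitem{He} D. Helm, {\it Whittaker models and the integral Bernstein center for $\GL_n$}, Duke Math. J. 165 (2016), 1597--1628.

\bibitem{HM} D. Helm and G. Moss, {\it Converse theorems and the local Langlands correspondence in families}, Invent. Math. 214 (2018), 999--1022.

\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, {\it Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981), 199--214.

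\bibitem{Mi} A. M\'inguez, {\it Unramified representations of unitary groups}, in: On the stabilization of the trace formula, Int. Press, 2011, 389--410.

\bibitem{MS} A. M\'inguez and V. S\'echerre, {\it Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$}, Duke Math. J. 163 (2014), 795--887.

\bibitem{Mo} G. Moss, {\it The universal unramified module for $GL(n)$ and the Ihara conjecture}, arXiv:1909.02709.

\bibitem{Ro} J. Rogawski, {\it Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. 123, 1990.

\bibitem{So} C. M. Sorensen, {\it The local Langlands correspondence in families and Ihara's lemma for $U(n)$}, arXiv:1406.1830.

\bibitem{TY} R. Taylor and T. Yoshida, {\it Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. 20 (2007), 467--493.

\bibitem{Vi} M.-F. Vign\'eras, {\it Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progr. Math. 137, Birkh\"auser, 1996.

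\bibitem{Wb} H. Wiebe, {\it \"Uber homologische Invarianten lokaler Ringe}, Math. Ann. 179 (1969), 257--274.

\bibitem{Wi} A. Wiles, {\it Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141 (1995), 443--551.

\bibitem{Ya} X. Yang, {\it On Ihara's lemma for definite unitary groups}, arXiv:2504.07504.

\end{thebibliography}

\end{document}
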